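# Excitation spectrum of a strongly interacting droplet from the many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impenetrable bosons on a line form a self-bound droplet when they attract each other through a sufficiently strong non-local potential. Its excitations have been described by linearising effective nonlinear equations. Here they are derived from the many-body Schrödinger operator, in the limit of many atoms within the interaction range. We prove that the low-lying spectrum converges, with multiplicities, to that of independent oscillators whose frequencies solve a non-local hydrodynamic eigenproblem. The result covers Gaussian, exponential and dipolar potentials, and droplets of any width relative to the range. For wide droplets we also find the dispersion relation. It agrees with the cubic-quintic prediction at long wavelengths and exceeds it by a factor tending to $\sqrt3$ at short ones.

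## I. Introduction

A quantum droplet holds together without a trap because attraction and repulsion depend differently on density [2]. In one dimension the repulsion can be the Fermi pressure of impenetrable bosons, and the attraction can be non-local, as it is for dipoles [3, 4]. Exact diagonalisation shows droplet formation in small systems of this kind [5].

The excitations of one-dimensional droplets have mostly been obtained from effective field equations or sum rules [1, 6, 7]. Łebek et al. [1] considered impenetrable bosons with an attraction of strength $\lambda$ and range $\sigma$. They worked in the regime $\kappa=\rho_b\sigma\gg1$, where $\rho_b=3\lambda/2\pi^2$ is the bulk density. A local cubic-quintic equation and a rectangular ansatz of width $W=N/\rho_b$ gave them the mode energies

$$\epsilon_{\rm loc}(p)^2=\tfrac13\pi^2\rho_b^2p^2+\tfrac14p^4,\qquad p=\pi m/W. \tag{1}$$

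This reduction is not controlled. It requires the density to vary slowly on the scale $\sigma$, whereas the resulting profile has an edge of width of order $1/\rho_b\ll\sigma$. Nor can an effective equation show whether the many-body system has further low-energy states.

The natural many-body tool is bosonisation [8], which has been applied heuristically to trapped gases [9]. Rigorous results in mean-field limits include:

- the Bogoliubov spectrum of weakly interacting bosons [10];
- the leading Thomas-Fermi energy of fermions [11];
- the correlation energy of homogeneous repulsive Fermi gases [12];
- Gaussian fluctuations of *free* fermions in a one-dimensional well [13].

To our knowledge, none of these gives the excitation spectrum of a self-bound fermionised system. Such a system has no confining potential, it can fragment, and its attraction is comparable to its kinetic energy.

In this work we derive that spectrum for the model of [1] as $\kappa\to\infty$. Section II states the results. Section III constructs the ground-state profile and proves that it is non-degenerate. Section IV treats the many-body excitations, Sec. V the wide droplet, and Sec. VI gives a summary.

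## II. The model and main results

We take $N$ bosons of unit mass on the line, with $\hbar=1$, infinite contact repulsion and pair attraction $-(\lambda/\sigma)V(x/\sigma)$. We assume that:

- $V$ is even and positive, with $\int V=1$ and $\int|x|V<\infty$;
- $V$ is smooth with $V'<0$ on $(0,\infty)$, and $V''$ is a finite measure on $\mathbb R$;
- the Fourier transform $\hat V$ is non-increasing on $[0,\infty)$.

Then $V$ is Lipschitz and $0\le\hat V(k)\le C/(1+k^2)$. The assumptions hold for $e^{-x^2}/\sqrt\pi$ and $e^{-|x|}/2$. They also hold for the dipolar potential of [1], which equals $\frac12\int_0^\infty t^2e^{-t^2/2-t|x|}dt$.

Measure lengths in units of $\sigma$ and energies in units of $\lambda^2$. Girardeau's mapping [14] gives, on antisymmetric wave functions,

$$H=-\frac{\varepsilon^2}{2}\sum_i\partial_i^2-\varepsilon\sum_{i<j}V(x_i-x_j),\qquad \varepsilon=\frac1{\lambda\sigma}=\frac{3}{2\pi^2\kappa}.$$

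We fix $n=N\varepsilon$, that is, the ratio $W/\sigma=2\pi^2n/3$, and let $N\to\infty$. Let $E_0\le E_1\le\dots$ be the min-max values of $H$ with the centre of mass removed.

Let $\rho$ be the even minimiser of

$$\mathcal E(\rho)=\frac{\pi^2}{6}\int\rho^3-\frac12\iint V(x-y)\rho(x)\rho(y),\qquad \rho\ge0,\quad\int\rho=n.$$

Its support is an interval $[-R,R]$. For real functions on this interval put

$$\|\eta\|_\rho^2=\pi^2\int\rho\,\eta^2,\qquad \mathcal Q(\eta)=\|\eta\|_\rho^2-\iint V(x-y)\eta(x)\eta(y).$$

Let $\Omega_0^2\le\Omega_1^2\le\dots$ be the min-max values of

$$\mathcal Q(u')\Big/\int\frac{u^2}{\rho},\qquad u(\pm R)=0. \tag{2}$$

We will see that $0=\Omega_0<\Omega_1$. List the finite sums $\sum_{m\ge1}l_m\Omega_m$, with $l_m\in\{0,1,2,\dots\}$, in increasing order and with multiplicity as $0=B_0<B_1\le B_2\le\dots$.

**Theorem 1.** *For every $n>0$ and every $j$, the value $E_j$ is a discrete eigenvalue for large $N$, and*

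$$\lim_{N\to\infty}\frac{E_j-E_0}{\varepsilon}=B_j .$$

In the original units, the elementary excitation energies are therefore $\epsilon_m=(\lambda/\sigma)\Omega_m$.

**Theorem 2.** *Let $\rho_0=3/2\pi^2$ and $k=\pi m\rho_0/n$. As $n$ and $m$ tend to infinity, at any relative rate,*

$$\Omega_m^2=(1+o(1))\,k^2\left(\pi^2\rho_0^2-\rho_0\hat V(k)\right).$$

Below, $c$ and $C$ are positive constants independent of $N$.

## III. Inhomogeneous ground state

### A. The density profile

**Lemma 1.** *The minimiser is unique up to translation, and minimising sequences converge to it in $L^1$ after translation. With $U=-V*\rho$,*

$$\tfrac{\pi^2}{2}\rho^2=(\mu-U)_+,\qquad \mu<0,\qquad U\in C^2,\qquad U'>0\ \text{on }(0,\infty). \tag{3}$$

*Proof.* Let $E(n)$ be the infimum. Dilating a trial density shows $E(n)<0$. Hence $E(n)\le E(n')+E(n-n')<E(n')$ for $0<n'<n$.

By Riesz's inequality we may choose a symmetric decreasing minimising sequence. It is bounded in $L^3$ and pointwise by $n/2|x|$, so a subsequence converges almost everywhere and in $L^2$. The limit has energy at most $E(n)$, and therefore has full mass. It satisfies the Euler-Lagrange equation in (3).

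If $\mu\ge0$, then $\rho>0$ everywhere and $\frac{\pi^2}2\rho(x)^2\ge\rho(x)\int_0^1V$ for $x\ge1$. This contradicts integrability. Thus $\mu<0$, and $\rho$ is bounded, continuous and compactly supported. For $x>0$,

$$U'(x)=\int_0^R V_-(x,y)|\rho'(y)|\,dy>0,\qquad V_\pm(x,y)=V(x-y)\pm V(x+y). \tag{4}$$

For uniqueness we use Theorem 1.1 of [15]. For an entropy $\int\rho^s$ with $s\ge2$, it gives at most one bounded steady state of given mass, up to translation. Its hypotheses hold for any bounded, Lipschitz, even kernel that is smooth and strictly increasing away from the origin, and so for $-V$.

Placing two minimisers side by side gives $E(n)<E(n')+E(n-n')$, because $V>0$. This excludes dichotomy in Lions' concentration-compactness lemma [16], and $E(n)<0$ excludes vanishing. A translated minimising sequence is thus tight and converges weakly to $\rho$ along a subsequence. Its $L^3$ norms converge too, so it converges in $L^3$ and in $L^1$. ∎

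In particular, $\rho$ vanishes like a square root at $\pm R$. Define

$$\omega=\pi\Big/\int_{-R}^R\frac{dx}{\pi\rho},\qquad \theta(x)=\omega\int_{-R}^x\frac{dy}{\pi\rho(y)},\qquad [f]_m=\frac1\pi\int_0^\pi f\cos m\theta\,d\theta .$$

Here $\theta$ is the angle variable of the classical orbit at the Fermi energy. Since

$$\int \frac{u^2}{\rho}\,dx=\frac\pi\omega\int_0^\pi u^2d\theta,\qquad \|u'\|_\rho^2=\pi\omega\int_0^\pi u_\theta^2\,d\theta, \tag{5}$$

problem (2) is posed on $H^1_0(0,\pi)$ and has discrete spectrum. Let $\mathcal H$ be the space of $\eta$ with $\|\eta\|_\rho<\infty$ and $\int\eta=0$.

**Lemma 2.** *On $\mathcal H$ we have $\mathcal Q\ge0$, with equality only for multiples of $\rho'$.*

*Proof.* Even and odd functions decouple. By (3) and (4), $\pi^2\rho|\rho'|=\int_0^RV_-|\rho'|$ on $(0,R)$. Hence, for $\psi=\beta|\rho'|$ on $(0,R)$,

$$\mathcal Q_-(\psi):=\pi^2\int_0^R\rho\psi^2-\iint V_-\psi\psi=\frac12\iint V_-|\rho'(x)\rho'(y)|\,(\beta(x)-\beta(y))^2 .$$

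For odd $\eta$ we have $\mathcal Q=2\mathcal Q_-$, which settles this case.

For even $\eta$ we use an infinitesimal version of the layer interpolation of [15]. Put $w(x)=x^{-1}\int_0^x\eta$ and $\psi=xw'$. Then $w(R)=0$ and $\eta^2=\psi^2+(xw^2)'$, so

$$\int_0^R\rho\eta^2=\int_0^R\rho\psi^2+\int_0^R|\rho'|\,xw^2 .$$

Moreover, $\eta(x)=\psi(x)-\int_x^R\psi(r)\,dr/r$. This gives $\iint V_+\eta\eta=\iint M\psi\psi$, where

$$M(r,s)=rs\,\partial_r\partial_s\left(\frac1{rs}\int_0^r\!\!\int_0^sV_+\right).$$

Suppose first that $V$ is the indicator of $[-d,d]$. Both $M$ and $V_-$ then vanish unless $|r-s|<d<r+s$. In that range $V_-=1$, and the double integral is $d(r+s)-d^2/2-(r-s)^2/2$. Therefore

$$M=\frac{r^2+s^2-d^2}{2rs}\in[-1,1].$$

Our $V$ is a positive superposition of such indicators, so $|M|\le V_-$. It follows that

$$\tfrac12\mathcal Q(\eta)\ge\mathcal Q_-(|\psi|)+\pi^2\int_0^R|\rho'|\,xw^2,$$

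which is positive unless $\eta=0$. ∎

The interaction term in $\mathcal Q$ is compact on $\mathcal H$, because $\int\rho^{-1}<\infty$. Thus, for each $\Gamma>0$, there is $c_0\in(0,1)$ such that

$$\mathcal Q_\Gamma(\eta):=\mathcal Q(\eta)+\frac{\Gamma^2}{n}\Big(\int x\eta\Big)^2\ge c_0\|\eta\|_\rho^2 . \tag{6}$$

For $\eta=u'$, the added term is $\Gamma^2$ times the projection onto the zero mode $u=\rho$ in $L^2(dx/\rho)$. The frequencies of $\mathcal Q_\Gamma$ are therefore $\Gamma,\Omega_1,\Omega_2,\dots$.

### B. The self-consistent Fermi sea

Divide the line symmetrically into cells of length $\sqrt\varepsilon$. For a configuration $\mathbf x$, let $\rho_{\mathbf x}$ be the cell average of $\varepsilon\sum_i\delta_{x_i}$. The Neumann energy of $l$ fermions in a cell is proportional to $\sum_{j<l}j^2\ge l^3/3-l^2/2$. Neumann bracketing thus gives the operator inequalities

$$-\frac{\varepsilon^3}2\sum_i\partial_i^2\ge(1-C\sqrt\varepsilon)\frac{\pi^2}6\int\rho_{\mathbf x}^3-C\sqrt\varepsilon,\qquad \varepsilon H\ge(1-C\sqrt\varepsilon)\,\mathcal E(\rho_{\mathbf x})-C\sqrt\varepsilon . \tag{7}$$

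The second uses the Lipschitz continuity of $V$.

Call a family of potentials $U_\varepsilon$ *admissible* if $U_\varepsilon\to U$ and $U_\varepsilon'\to U'$ uniformly. Let $e_1<e_2<\dots$ be the levels of $h=-\frac{\varepsilon^2}2\partial^2+U_\varepsilon$. Let $\phi_j$ be the eigenfunctions, chosen positive near $-\infty$, and let $P$ project onto the first $N$. Weyl's law gives $e_N\to\mu$.

**Lemma 3.** *There is an even admissible family with $U_\varepsilon=-V*\varrho$, where $\varrho(x)=\varepsilon P(x,x)$. The cell average of $\varrho$ tends to $\rho$ in $L^1$, and*

$$\varepsilon\sum_{j\le N}e_j+\tfrac12\iint V\varrho\varrho\to\mathcal E(\rho).$$

*Proof.* Complete the even measures in the norm $\|\nu\|_V^2=\iint V\,d\nu\,d\nu$. Take $\nu$ in a small closed ball around $\rho$. Define $e_j(\nu)$, $P_\nu$ and $\varrho_\nu$ using the potential $-V*\nu$, and set

$$\mathcal F(\nu)=\varepsilon\sum_{j\le N}e_j(\nu)+\tfrac12\|\nu\|_V^2=\varepsilon\operatorname{Tr}\big(-\tfrac{\varepsilon^2}2\partial^2P_\nu\big)-\tfrac12\|\varrho_\nu\|_V^2+\tfrac12\|\nu-\varrho_\nu\|_V^2 .$$

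We have $\|V*\nu+U\|_\infty\le C\|\nu-\rho\|_V$. For small $\varepsilon$, the first $N$ levels therefore lie below $\mu/2$, and their eigenfunctions decay uniformly in $\nu$. Weak convergence of $\nu$ implies locally uniform convergence of $V*\nu$. Hence $\mathcal F$ is weakly lower semicontinuous and has a minimiser $\nu$.

Weyl's law gives $\mathcal F(\rho)\to\mathcal E(\rho)$. By (7) and Jensen's inequality, the cell average of $\varrho_\nu$ is then an even minimising sequence for $\mathcal E$, and $\|\nu-\varrho_\nu\|_V\to0$. Lemma 1 gives $\nu\to\rho$. The minimiser is therefore interior, and stationarity gives $V*\nu=V*\varrho_\nu$.

Finally, $\varrho\le\varepsilon e^{-h}(x,x)\le C$ by the heat-kernel bound. So $U_\varepsilon''=-V''*\varrho$ is uniformly bounded, and interpolation gives $U_\varepsilon'\to U'$. ∎

## IV. Elementary excitations

### A. Levels near the Fermi energy

Subsections A and B apply to any admissible family. The next lemma is a WKB statement related to those of [13]. We give a proof because our potentials have limited smoothness.

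**Lemma 4.**

*(a) If $e_j\to\mu$, then $(e_{j+1}-e_j)/\varepsilon\to\omega$.*

*(b) For fixed integers $a,b$ and bounded continuous $f$, we have $\langle\phi_{N+a},f\phi_{N+b}\rangle\to[f]_{|a-b|}$.*

*(c) For $1\le l\le N$, we have $e_{N+1}-e_{N+1-l}\ge c\varepsilon l$.*

*Proof.* Let $E\to\mu$, and let $\psi$ solve $h\psi=E\psi$ and decay at $-\infty$. On compact subsets of $(-R,R)$ write

$$p=\sqrt{2(E-U_\varepsilon)},\qquad \psi=Ap^{-1/2}\sin\vartheta,\qquad \varepsilon\psi'=Ap^{1/2}\cos\vartheta .$$

Then $p\to\pi\rho$ in $C^1$, and

$$\vartheta'=\frac p\varepsilon+\frac{p'}{2p}\sin2\vartheta,\qquad(\ln A)'=-\frac{p'}{2p}\cos2\vartheta .$$

Integration by parts shows that $e^{2i\vartheta}$ tends weakly to zero. Hence $A$ is constant up to a factor $1+o(1)$.

To control the turning point, use the identity $pA^2=-2\int_{-\infty}^xU_\varepsilon'\psi^2$. In a fixed neighbourhood of $-R$ we have $-U_\varepsilon'\ge c$. Further left, $\psi'/\psi\ge c/\varepsilon$, so the mass there is exponentially small relative to the mass in that neighbourhood. At $x=-R+\delta$, the identity therefore gives $\int_{-\infty}^x\psi^2\le C\sqrt\delta\,A^2$ for small $\varepsilon$. Consequently,

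$$2A^{-2}\int_{-\infty}^x\psi^2\to\theta(x)/\omega .$$

The Wronskian of $\psi$ and $\partial_E\psi$ gives

$$\varepsilon\,\partial_E\vartheta=2A^{-2}\int_{-\infty}^x\psi^2+O(\varepsilon)\to\theta(x)/\omega .$$

For the solution decaying at $+\infty$, the corresponding limit is $(\theta(x)-\pi)/\omega$. Eigenvalues occur when the two phases differ by a multiple of $\pi$. This proves (a).

The phases of $\phi_{N+a}$ and $\phi_{N+b}$ thus differ by $(a-b)\theta+o(1)$, while their sum oscillates rapidly. Normalisation gives $A^2\to2\omega/\pi$. Hence $\phi_{N+a}\phi_{N+b}\,dx$ converges weakly to $\cos((a-b)\theta)\,d\theta/\pi$, which is (b).

By (a), all spacings in some fixed neighbourhood of $\mu$ exceed $\varepsilon\omega/2$ for small $\varepsilon$. For levels below that neighbourhood, (c) follows from $\varepsilon l\le n$. ∎

The bound on $\psi'/\psi$ also shows that $\phi_j$, for $j\le N+O(1)$, is exponentially small outside $[-R-1,R+1]$.

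### B. Density fluctuations

Let $\Phi_0$ be the Slater determinant of $P$, and put

$$\mathcal K=\frac1\varepsilon\Big(\sum_ih_i-\sum_{j\le N}e_j\Big),\qquad D(f)=\sum_if(x_i)-\operatorname{Tr}Pf .$$

Write $D_k=D(e^{ikx})$ and $s_k=\|D_k\Phi_0\|$. The following particle-hole estimates adapt those of [12].

**Lemma 5.** *As quadratic forms,*

$$|D(f)|^2\le C\|f\|_{C^2}^2(\mathcal K+1),\qquad \pm\big(|D_k|^2-s_k^2\big)\le C(1+|k|)^{3/4}(\mathcal K+1).$$

*Proof.* Let $\mathfrak n_l$ count a hole in $\phi_{N+1-l}$, and let $\mathcal N=\sum_l\mathfrak n_l$. Lemma 4(c) gives

$$\mathcal K\ge c\sum_ll\,\mathfrak n_l\ge c\,\mathcal N^2/2 .$$

Put $w_l=\|P^\perp f\phi_{N+1-l}\|$. We have $(h-e_j)f\phi_j=-\varepsilon^2f'\phi_j'-\frac{\varepsilon^2}2f''\phi_j$ and $\|\varepsilon\phi_j'\|\le C$. Therefore

$$w_l\le\min\big\{\|f\|_\infty,\ C(\|f'\|_\infty+\varepsilon\|f''\|_\infty)/l\big\}. \tag{8}$$

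Decompose $D(f)=b^*(f)+b(\bar f)+d$. Here $b^*(f)$ is the second quantisation of $P^\perp fP$, and $d$ is the normal-ordered second quantisation of $PfP+P^\perp fP^\perp$. For normalised $\Psi$,

$$\|d\Psi\|\le2\|f\|_\infty\|\mathcal N\Psi\|,\qquad \|b(f)\Psi\|\le\sum_lw_l\langle\mathfrak n_l\rangle^{1/2}\le C\Big(\sum_l\frac{w_l^2}l\Big)^{1/2}\langle\mathcal K\rangle^{1/2}.$$

The commutator $[b(f),b^*(f)]$ is the second quantisation of $P\bar fP^\perp fP-P^\perp fP\bar fP^\perp$. It differs from $s^2:=\sum_lw_l^2=\|D(f)\Phi_0\|^2$ by at most $2\|f\|_\infty^2\mathcal N$. These bounds give

$$\big|\,\|D(f)\Psi\|-s\,\big|\le C\Big(\|f\|_\infty^2+\sum_l\frac{w_l(f)^2+w_l(\bar f)^2}{l}\Big)^{1/2}\langle\mathcal K\rangle^{1/2}. \tag{9}$$

The first claim follows from (8) and (9).

For $f=e^{ikx}$, (8) and $l\le n/\varepsilon$ give $w_l\le C\min\{1,(1+|k|)/l\}$. Hence $s_k^2\le C(1+|k|)$, and the bracket in (9) is at most $C\ln(2+|k|)$. This proves the second claim. ∎

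For a partition $\Lambda$, let $\Phi_\Lambda$ be the determinant with occupied levels $N+1-i+\Lambda_i$, $i=1,\dots,N$. Let $\mathfrak F$ be the Hilbert space with the partitions as an orthonormal basis. Let $J_m$ be the fermion bilinear on $\mathfrak F$ that lowers one particle by $m$ levels. The boson-fermion correspondence [8, 17] states that

$$[J_m,J_l]=0,\qquad [J_m,J_l^*]=m\delta_{ml},$$

that $\mathfrak F$ is the Fock space of these oscillators, and that $\mathcal L=\sum_{m\ge1}J_m^*J_m$ multiplies $\Lambda$ by its size $|\Lambda|$. Define

$$X(f)=\sum_{m\ge1}[f]_m(J_m+J_m^*).$$

We write $\Psi_\varepsilon\to\Psi\in\mathfrak F$ if the norms and all coefficients $\langle\Phi_\Lambda,\Psi_\varepsilon\rangle$ converge to those of $\Psi$.

**Lemma 6.** *If $\langle\Psi_\varepsilon,(\mathcal K+1)\Psi_\varepsilon\rangle$ is bounded, a subsequence converges to a vector in the form domain of $\mathcal L$. Moreover, $D(f)\Phi_\Lambda\to X(f)\Lambda$ whenever $\|f\|_{C^2}<\infty$.*

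*Proof.* By Lemma 4(a), $\mathcal K\Phi_\Lambda=(\omega|\Lambda|+o(1))\Phi_\Lambda$. For fixed $M$, the spectral subspace $\mathcal K\le M$ is spanned by $\Phi_\Lambda$ with $|\Lambda|$ bounded. The norm of $\Psi_\varepsilon$ outside this subspace is $O(M^{-1/2})$. This proves the first claim.

The coefficients of $D(f)\Phi_\Lambda$ converge by Lemma 4(b). The diagonal one tends to zero because particles and holes are equal in number. For real $f$, the double-commutator identity gives

$$\langle D(f)\Phi_\Lambda,\mathcal KD(f)\Phi_\Lambda\rangle=\langle\mathcal K\rangle_{\Phi_\Lambda}\|D(f)\Phi_\Lambda\|^2+\frac\varepsilon2\Big\langle\sum_if'(x_i)^2\Big\rangle_{\Phi_\Lambda}\le C .$$

The first claim now gives convergence of the norms. ∎

### C. Stability of the Fermi sea

From now on, $U_\varepsilon$ is the family of Lemma 3. Put $d\mathsf v=\hat V(k)\,dk/2\pi$ and $E_*=\langle\Phi_0,H\Phi_0\rangle$. Self-consistency cancels the term linear in $D_k$, so that exactly

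$$H=E_*+\varepsilon\Big[\mathcal K-\frac12\int(|D_k|^2-s_k^2)\,d\mathsf v\Big].$$

Lemma 3 and $s_k^2\le N$ give $\varepsilon E_*\to\mathcal E(\rho)$.

We temporarily pin the droplet. Choose a smooth, odd, bounded $g$ with bounded derivatives, with $0<g'\le1$, and with $g(x)=x$ on $[-R-3,R+3]$. By parity, $G=\sum_ig(x_i)$ equals $D(g)$. For fixed $\Gamma>0$, define $q$ by

$$H+\frac{\Gamma^2}{2N}G^2=E_*+\varepsilon q .$$

Also fix a smooth cutoff $0\le\zeta\le1$, equal to one on $[-R-1,R+1]$ and supported in $[-R-2,R+2]$. Then $\operatorname{Tr}P(1-\zeta)\to0$.

**Lemma 7.** *For large $N$, we have $q\ge c\mathcal K-C$.*

*Proof. Step 1: reduction to finitely many variables.* Let $\delta>0$. By Lemma 5 and the decay of $\hat V$, there is $k_0$ such that

$$\int_{|k|>k_0}(|D_k|^2-s_k^2)\,d\mathsf v\le\delta(\mathcal K+1).$$

Divide $[-k_0,k_0]$ into short intervals $I$, each with a marked point $k_I$. For $k\in I$ write

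$$e^{ikx}=\zeta e^{ik_Ix}+\zeta(e^{ikx}-e^{ik_Ix})+(1-\zeta)e^{ikx}.$$

The second term is small in $C^2$, so Lemma 5 applies to it. The contribution of the third to $|D_k|$ is at most $D(1-\zeta)+o(1)$. The Cauchy-Schwarz inequality then gives

$$\int_{|k|\le k_0}|D_k|^2d\mathsf v\le\sum_{a=1}^dD(f_a)^2+\delta(\mathcal K+1).$$

The $f_a$ are the real and imaginary parts of $\sqrt{(1+\delta)\mathsf v(I)}\,\zeta e^{ik_Ix}$, together with a large multiple of $1-\zeta$.

Set $f_0=g$, $Y_a=D(f_a)$ and $T=\operatorname{diag}(-\Gamma^2/n,1,\dots,1)$. Dropping the remaining positive terms $s_k^2$, we obtain

$$q\ge(1-\delta)\mathcal K-\tfrac12Y\cdot TY-1 . \tag{10}$$

Define $Z:\mathcal H\to\mathbb R^{d+1}$ by $(Z\eta)_a=\int f_a\eta$. The function $1-\zeta$ vanishes on $[-R,R]$. For a fine enough partition, therefore,

$$\sum_{a\ge1}(Z\eta)_a^2\le\iint V\eta\eta+C\delta\|\eta\|_\rho^2,$$

with $C$ independent of $\delta$. Fix $\delta<c_0/8$ so small that (6) gives $Z^*TZ\le1-c_0/2$.

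For $\chi=ZZ^*$ it follows that $\chi^{1/2}T\chi^{1/2}\le1-c_0/2$. By continuity, for a small $\gamma>0$,

$$T\le(1-c_0/4)\,\chi_\gamma^{-1},\qquad\chi_\gamma=\chi+\gamma . \tag{11}$$

With $f=\sum_at_af_a$, we also have

$$t\cdot\chi t=\int_{-R}^R\frac{(f-[f]_0)^2}{\pi^2\rho}\,dx=\frac2\omega\sum_{m\ge1}[f]_m^2 . \tag{12}$$

*Step 2: the static response.* Let $S(t)=\inf\operatorname{spec}(\mathcal K-t\cdot Y)$. This is a free-fermion problem with potential $U_\varepsilon-\varepsilon\sum_at_af_a$. We have $S(0)=0$ and $\nabla S(0)=0$.

The second derivative of $S$ in the direction of a function $f$ is $-2\langle D(f)\Phi_0,\mathcal K^{-1}D(f)\Phi_0\rangle$, with all objects taken in the perturbed potential. Along any sequence with $\varepsilon\to0$ and $\varepsilon t\to0$, that potential is admissible. Lemma 6 then shows that the second derivative tends to $-(2/\omega)\sum_m[f]_m^2$. By (12), the Hessian of $S$ tends to $-\chi$.

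Hence there is $r>0$ such that, for small $\varepsilon$ and $\varepsilon|t|\le r$,

$$\mathcal K\ge t\cdot Y-\tfrac12t\cdot\chi_\gamma t . \tag{13}$$

*Step 3: localisation.* As in the polaron argument of Lieb and Thomas [18], we localise the collective variables. Choose $\xi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\xi(\cdot-j)^2=1$. For $y\in\mathbb Z^{d+1}$, put $\xi_y=\prod_a\xi(Y_a-y_a)$. Since $|\nabla Y|^2\le CN$, the IMS formula gives

$$q\ge\sum_y\xi_y\,q\,\xi_y-C .$$

Choose $r'>0$ so that $\varepsilon|y|\le r'$ implies $\varepsilon|\chi_\gamma^{-1}y|\le r$. For such $y$, use (13) with $t=\chi_\gamma^{-1}y$. Together with (10) and (11), it gives on the support of $\xi_y$

$$q\ge\tfrac12(c_0/4-\delta)\,y\cdot\chi_\gamma^{-1}y-C(1+|y|)\ge c|y|^2-C .$$

For $\varepsilon|y|>r'$, use (7) instead:

$$\varepsilon^2q\ge\tfrac12\big(\mathcal E(\rho_{\mathbf x})-\mathcal E(\rho)\big)+\frac{\Gamma^2}{2n}\Big(\int g\rho_{\mathbf x}\Big)^2-o(1).$$

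The right side is bounded below by a positive constant on the support of $\xi_y$. Otherwise, Lemma 1 would make a sequence of $\rho_{\mathbf x}$ approach translates of $\rho$. The pinning term would force the translations to vanish, since $g$ is odd and strictly increasing. Then $\varepsilon Y_a=\int f_a(\rho_{\mathbf x}-\rho)+o(1)$ would tend to zero, contradicting $\varepsilon|y|>r'$.

Since $|Y|\le C/\varepsilon$, we again have $q\ge c|y|^2$. Summing over $y$ gives $q\ge c|Y|^2-C$. Inserting this in (10) proves the lemma. ∎

### D. The limiting oscillators

On finite combinations of partitions define

$$q_\infty=\omega\mathcal L-\frac12\int:\!X(e^{ikx})^*X(e^{ikx})\!:d\mathsf v+\frac{\Gamma^2}{2n}X(x)^2 ,$$

where the colons subtract the vacuum expectation. By Lemma 6, the matrix elements of $q$ between the $\Phi_\Lambda$ converge to those of $q_\infty$. Lemma 5 justifies dominated convergence in $k$.

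Lemmas 5 and 7 pass to the limit and give $c\mathcal L-C\le q_\infty\le C(\mathcal L+1)$. Thus $q_\infty$ closes on the form domain of $\mathcal L$ and has discrete eigenvalues $q_0\le q_1\le\dots$.

**Lemma 8.** *The $j$-th min-max value of $q$ tends to $q_j$. If $\Gamma>B_j$, then $q_j=q_0+B_j$.*

*Proof.* Finite combinations of the $\Phi_\Lambda$ give the upper bound.

For the lower bound, let $\Psi_\varepsilon\to\Psi$ with $\langle\mathcal K\rangle$ bounded. By Lemmas 5 and 6, $D(f)\Psi_\varepsilon$ is bounded and its coefficients converge to those of $X(f)\Psi$. Let $\Phi$ be a finite combination of partitions, and let $\Phi_\varepsilon$ be the same combination of determinants. Then $q(\Phi_\varepsilon,\Psi_\varepsilon)\to q_\infty(\Phi,\Psi)$, again by dominated convergence.

Expanding $(q+C)(\Psi_\varepsilon-\Phi_\varepsilon)\ge0$ gives

$$\liminf\,(q+C)(\Psi_\varepsilon)\ge2\operatorname{Re}(q_\infty+C)(\Phi,\Psi)-(q_\infty+C)(\Phi).$$

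Letting $\Phi\to\Psi$ in form norm yields $\liminf q(\Psi_\varepsilon)\ge q_\infty(\Psi)$.

Now take orthonormal bases of nearly optimal $(j+1)$-dimensional subspaces for $q$. By Lemmas 6 and 7, a subsequence converges to an orthonormal family. Applying the last inequality to every linear combination proves the lower bound.

To diagonalise $q_\infty$, put $A_m=J_m+J_m^*$, with conjugate momenta $\Pi_m$. Then

$$\omega J_m^*J_m=\omega m^2\Pi_m^2+\tfrac\omega4A_m^2-\tfrac{\omega m}2 .$$

For $u=\pi^{-1}\sum_m(A_m/m)\sin m\theta$, Eq. (5) gives

$$X(f)=\int fu',\qquad\|u'\|_\rho^2=\frac\omega2\sum_mA_m^2,\qquad\int\frac{u^2}\rho=\sum_m\frac{A_m^2}{2\omega m^2}.$$

So, up to a constant, $q_\infty$ is the quantisation of the Lagrangian $\frac12\int\dot u^2/\rho-\frac12\mathcal Q_\Gamma(u')$.

To justify using its normal modes, truncate every $X(f)$ to $m\le M$. For $f=e^{ikx}$ we have $\sum_m|[f]_m|^2\le1$ and $\sum_mm|[f]_m|^2\le C|k|$. The normal-ordered integrand is therefore bounded by $C(1+|k|)^{1/2}(\mathcal L+1)$, uniformly in $M$. For each $k$, its truncation error is $o(1)(\mathcal L+1)$. By dominated convergence the same holds for $q_\infty$, so the truncated eigenvalues converge to the $q_j$.

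Each truncated model consists of finitely many coupled oscillators and decoupled higher ones. Its frequencies converge to those of $\mathcal Q_\Gamma$, because the interaction and pinning terms are compact on $\mathcal H$. By (5) and (6), they grow at least linearly in the index, uniformly for large $M$. Hence the excitation energies of $q_\infty$ are $l_0\Gamma+\sum_{m\ge1}l_m\Omega_m$. ∎

### E. Removing the centre of mass

We now prove Theorem 1. Fix $J$ and choose $\Gamma>B_J$. We show that, for $j\le J$,

$$E_j=E_*+\varepsilon\big(q_j-\Gamma/2+o(1)\big). \tag{14}$$

*Lower bound.* Let $z(\mathbf x)$ be the unique root of $\sum_ig(x_i-z)=0$. It is symmetric in the particles and shifts with them under translations. Since $0<g'\le1$,

$$|G|\le N|z|,\qquad|\nabla z|^2\le\min\Big\{1,\ 1\Big/\sum_ig'(x_i-z)\Big\}.$$

Let $\varphi$ be the normalised ground state of $-\frac{\varepsilon^2}{2N}\partial_z^2+\frac{N\Gamma^2}2z^2$. For internal states $\Psi$, the map $\Psi\mapsto\Psi'=\varphi(z)\Psi$ is an isometry into the full space. The cross term in the kinetic energy vanishes because $\int\varphi\varphi'=0$. If the normalised state $\Psi$ has internal energy $E$, then

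$$q(\Psi')\le\frac{E-E_*}\varepsilon+\frac\Gamma4\Big(1+N\langle|\nabla z|^2\rangle_{\Psi'}\Big).$$

We have $N|\nabla z|^2\le(1-\delta)^{-1}$ unless $|z|>1$ or $\sum_i(1-\zeta(x_i))>\delta N$. By Chebyshev's inequality and Lemma 5, this exceptional event has probability at most $C_\delta\varepsilon^2\langle\mathcal K+1\rangle_{\Psi'}$. On it, $N|\nabla z|^2\le N$. Lemma 7 now gives

$$q(\Psi')\le\frac{E-E_*}\varepsilon+\frac\Gamma{2(1-\delta)}+C_\delta\,\varepsilon\,\big(q(\Psi')+C\big).$$

The min-max principle and Lemma 8, followed by $\delta\to0$, give the lower bound in (14).

*Upper bound.* We use the centre-of-mass oscillator familiar from the nuclear shell model [19]. The operator $H+\frac{\Gamma^2}{2N}(\sum_ix_i)^2$ separates exactly. Its min-max values are the ordered numbers $E_i+\varepsilon\Gamma(l+\frac12)$, with $l\ge0$.

On any fixed finite span of the $\Phi_\Lambda$, exponential decay shows that this operator equals $E_*+\varepsilon q+o(\varepsilon)$ as a form. Its $j$-th min-max value is therefore at most $E_*+\varepsilon(q_j+o(1))$.

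By the lower bound, all values with $l\ge1$ exceed $E_*+\varepsilon(q_0+\Gamma-o(1))$. Since $q_0+\Gamma>q_J$, the lowest $J+1$ values have $l=0$. This proves (14).

Subtracting the case $j=0$ gives $(E_j-E_0)/\varepsilon\to B_j$. Finally, choose $J$ with $B_J>B_j$. Then $E_j<E_J$ for large $N$, so $E_j$ lies below the essential spectrum. ∎

## V. Dispersion relation of a wide droplet

We now prove Theorem 2. Constants in this section are independent of $n$.

*The edges have bounded width.* Put $\mu_0=-3/8\pi^2$. From $\hat V\le1$ and a rectangular trial density,

$$\mu_0n+\frac{\pi^2}6\int\rho(\rho-\rho_0)^2\le\mathcal E(\rho)\le\mu_0n+C . \tag{15}$$

Equation (3) gives $\frac{\pi^2}2\rho(0)^2\le\mu+\rho(0)$, so $\rho\le2/\pi^2$. It also gives $\mu n=2\mathcal E(\rho)+\frac{\pi^2}6\int\rho^3$. With (15), we obtain $\mu\to\mu_0$, and then $\limsup\rho(0)\le\rho_0$.

Let $a=|\mu_0|/4$, and choose $L_0$ with $(2/\pi^2)\int_{|y|>L_0}V\le a$. Suppose $x>0$ and $0<\rho(x)<a$. By (15), the region $\rho<a$ carries bounded mass, so $x>2L_0$ for large $n$. Also $V*\rho(x)\ge|\mu|\ge3a$, which forces $\rho(x-L_0)\ge2a$. Equation (4) yields

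$$\pi^2\rho(x)|\rho'(x)|\ge a\,\big(V(L_0)-V(2L_0)\big).$$

Hence $\int_{0<\rho<a}dx/\rho\le C$.

Introduce the coordinate $s=\rho_0\int_{-R}^xdy/\rho\in[0,\ell]$, so that $dx/ds=\rho/\rho_0$. The preceding bounds show that for each $\delta>0$ there is $L$ such that, for large $n$,

$$|dx/ds-1|\le\delta\quad\text{on }[L,\ell-L]. \tag{16}$$

Since $n=\int_0^\ell\rho^2ds/\rho_0$, it follows that $\ell\rho_0/n\to1$.

*Comparison with a box.* In this coordinate $\int u^2/\rho\,dx=\rho_0^{-1}\int u^2ds$, and

$$\mathcal Q(u')=\pi^2\rho_0\int u_s^2\,ds-\iint V\big(x(s)-x(s')\big)\,u_s(s)\,u_s(s')\,ds\,ds' .$$

Let $\mathcal Q_0$ be the same form with the kernel replaced by

$$\sum_{j\in\mathbb Z}\big[V(s-s'+2j\ell)+V(s+s'+2j\ell)\big].$$

The functions $u=\sin ks$, with $k=\pi l/\ell$ and $l\ge1$, diagonalise $\mathcal Q_0$. Their squared frequencies are

$$F(k)=k^2\big(\pi^2\rho_0^2-\rho_0\hat V(k)\big),$$

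which increases with $k$. Moreover, $\mathcal Q_0\ge\frac12\int u_s^2$.

Increase $L$ so that $\int_{|y|>L}V\le\delta$. On $[L,\ell-L]^2$, the difference of the two kernels has operator norm at most $C\delta$. This follows from the Schur test, (16) and the monotonicity of $V$.

On the two end intervals, the rows of both kernels are Lipschitz functions of $s$ with values in $L^2(ds')$, uniformly in $n$. Replacing them by step functions approximates the remaining blocks to accuracy $\delta$, with rank bounded independently of $n$.

Thus $|\mathcal Q-\mathcal Q_0|\le C\delta\,\mathcal Q_0$ on a subspace of some bounded codimension $r_\delta$. For $m\ge r_\delta$, the min-max principle gives

$$(1-C\delta)\,F\Big(\frac{\pi(m+1-r_\delta)}\ell\Big)\le\Omega_m^2\le(1+C\delta)\,F\Big(\frac{\pi(m+1+r_\delta)}\ell\Big).$$

The function $\ln F$ is uniformly continuous in $\ln k$. Letting $m,n\to\infty$ and then $\delta\to0$ proves Theorem 2. ∎

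## VI. Summary and outlook

We have derived the low-lying spectrum of a self-bound Tonks-Girardeau droplet from its many-body Hamiltonian. In the limit $\kappa\to\infty$ at fixed $W/\sigma$, it consists exactly of the multi-phonon levels built from the modes (2). There are no additional states on this energy scale.

For a wide droplet, in the original units, the modes with $m\gg1$ obey

$$\epsilon(p)\simeq\pi\rho_b\,p\,\sqrt{1-\tfrac23\hat V(p\sigma)},\qquad p=\pi m/W .$$

This is the form expected from bosonisation of a uniform gas [8], now established for the droplet with its free edges. In our order of limits the $p^4$ term in (1) is negligible, so

$$\epsilon(p)/\epsilon_{\rm loc}(p)\simeq\sqrt{3-2\hat V(p\sigma)} .$$

The formula of [1] is therefore asymptotically exact for $1\ll m\ll N/\kappa$. For $N/\kappa\ll m$, with $m/N\to0$ as in our limit, it underestimates the energies by a factor $\sqrt3$.

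Several questions remain open. Theorem 1 gives no convergence rate and does not reach mode numbers proportional to $N$. It therefore neither confirms nor replaces the estimate of $0.28N$ bound modes in [1], although the dispersion behind that estimate already fails at much smaller $m$. The first few modes of a wide droplet are given by (2), but their asymptotics are not covered by Theorem 2. Finite contact repulsion would require a different argument, since we have used the mapping to fermions throughout.

## References

1. M. Łebek, J. Kopyciński, W. Górecki, R. Ołdziejewski and K. Pawłowski, arXiv:2209.01887.
2. D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).
3. K. T. Law and D. E. Feldman, Phys. Rev. Lett. **101**, 096401 (2008).
4. R. Ołdziejewski, W. Górecki, K. Pawłowski and K. Rzążewski, Phys. Rev. Lett. **124**, 090401 (2020).
5. V. V. Vyborova, O. Lychkovskiy and A. N. Rubtsov, arXiv:1712.03842.
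6. M. Tylutki, G. E. Astrakharchik, B. A. Malomed and D. S. Petrov, arXiv:2003.05803.
7. E. Orignac, S. De Palo, L. Salasnich and R. Citro, arXiv:2401.03918.
8. S. Tomonaga, Prog. Theor. Phys. **5**, 544 (1950); D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965).
9. W. Wonneberger, Phys. Rev. A **63**, 063607 (2001); Y. Brun and J. Dubail, SciPost Phys. **4**, 037 (2018).
10. R. Seiringer, Commun. Math. Phys. **306**, 565 (2011); M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).
11. S. Fournais, M. Lewin and J. P. Solovej, Calc. Var. PDE **57**, 105 (2018); T. Gamet, arXiv:2602.21640.
12. C. Hainzl, M. Porta and F. Rexze, Commun. Math. Phys. **374**, 485 (2020); N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, Invent. Math. **225**, 885 (2021); M. R. Christiansen, C. Hainzl and P. T. Nam, Forum Math. Pi **11**, e32 (2023).
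13. A. Deleporte and G. Lambert, arXiv:2304.12275.
14. M. Girardeau, J. Math. Phys. **1**, 516 (1960).
15. M. G. Delgadino, X. Yan and Y. Yao, arXiv:1908.09782.
16. P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).
17. V. G. Kac and A. K. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras* (World Scientific, 1987).
18. E. H. Lieb and L. E. Thomas, Commun. Math. Phys. **183**, 511 (1997).
19. D. H. Gloeckner and R. D. Lawson, Phys. Lett. B **53**, 313 (1974).
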